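\documentclass[leqno]{article}
\usepackage{amsmath, amssymb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\rT}{\mathrm T}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
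\newcommand{\para}[1]{\medskip\setcounter{equation}{0}\noindent(#1)\ }
\newenvironment{stm}[1]{\par\smallskip\noindent{\bf #1:}\ \itshape}{\par\smallskip}

\begin{document}
\title{{\bf Loewy lengths of reduced enveloping algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Lie algebra of a simple algebraic group in large characteristic $p$ we determine the Loewy length of every reduced enveloping algebra. If the $p$-character is nilpotent and not regular, each indecomposable projective module in a regular block has Loewy length one more than the number of roots. For $p$-characters of standard Levi form we show that the baby Verma modules in regular blocks are rigid, and we find their Loewy lengths and those of the standard modules.
\end{abstract}

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $\Bbbk$ of characteristic $p>0$, $\fg$ its Lie algebra, and $N$ the number of its positive roots. Every simple $\fg$-module is a module over one of the reduced enveloping algebras $U_\chi(\fg)$, $\chi\in\fg^*$. We are concerned with the Loewy structure of these algebras for large $p$.

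The answer is known at the two ends of the nilpotent cone. For $\chi=0$, Andersen and Kaneda \cite{AK} deduced from Lusztig's conjecture that the baby Verma modules and the indecomposable projective modules in a regular block are rigid, of Loewy lengths $N+1$ and $2N+1$. These blocks are Koszul \cite{AJS}, as are the singular ones \cite{R}, and Abe and Kaneda \cite{AbK} used the Koszul grading to treat parabolically induced modules. For regular nilpotent $\chi$ a regular block is a matrix algebra over the coinvariant algebra of the Weyl group \cite{MR}, and has Loewy length $N+1$. In between, the work we know of concerns $\chi$ of standard Levi form. Jantzen \cite{J00} constructed filtrations with a sum formula on the baby Verma modules. Li, Shu and Yao \cite{LSY} studied the Loewy lengths of the baby Verma, standard and projective modules, and put forward conjectures about them on the basis of examples. We determine all three lengths, and that of the projective modules for arbitrary $\chi$.

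To state the results, write $\ell\ell(M)$ for the Loewy length of a finite dimensional module $M$, the least $n$ with $\rad^nM=0$. One calls $M$ rigid if its radical series and its socle series consist of the same submodules. Let $\chi$ be nilpotent and not regular. We prove in (4.1) that
\[
\ell\ell(Q)=2N+1
\]
for every indecomposable projective $U_\chi(\fg)$-module $Q$ in a regular block. Thus the Loewy length does not depend on $\chi$ or on $Q$, although the number of composition factors does. The Loewy length of the algebra $U_\chi(\fg)$ for every $\chi\in\fg^*$ follows in (4.3). Suppose further that $\chi$ has standard Levi form, with a Levi subalgebra having $N_I$ positive roots. We prove in (5.6) that each baby Verma module $Z$ in a regular block is rigid, and that $Z$ and the corresponding standard module $\Delta$ satisfy
\[
\ell\ell(Z)=N-N_I+1,\qquad \ell\ell(\Delta)=N+N_I+1 .
\]

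We start from the idea of \cite{AbK}: put a grading on a module with simple head and simple socle, and read off its Loewy series from the grading by \cite[2.4.1]{BGS}. For $\chi\neq0$ a grading of the regular blocks is provided by Bezrukavnikov and Mirkovi\'c \cite{BM}. It is from their work that we inherit a bound on $p$, which depends only on the root system but is not explicit. The argument of \cite{AbK} does not carry over as it stands, because the block need not be generated in degree one. The centre contributes generators of degree two, and the projective modules can fail to be rigid (5.7). We show in \S2 that each wall of the alcove singles out a central generator, which vanishes on the modules killed by translation to that wall. We also construct there, by means of the Hecke action of \cite{BR}, a chain of homomorphisms with nonzero composite that meets every wall. In \S3 we show that along such a chain the whole centre can be rewritten in terms of elements of degree one. The projective modules are treated in \S4 and the induced modules in \S5. Wall-crossing has long been used to estimate Loewy lengths in category $\cO$, notably by Irving \cite{I}.

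All modules are finite dimensional, and $\hd M$ stands for $M/\rad M$.

\sect{1}{Preliminaries}

Let $T$ be a maximal torus of $G$, $\ft$ its Lie algebra, $\Lambda$ its character group, $R\supset R^+\supset R^s$ the roots, the positive roots and the simple roots, and $\fb\supset\ft$ the Borel subalgebra with roots $R^+$. For $\alpha\in R$ let $x_\alpha\in\fg$ be a root vector and $H_\alpha\in\ft$ the differential of $\alpha^\vee$. The Weyl group $W$ and the affine Weyl group $W_p=W\ltimes p\bbZ R$ act by $w\bullet\nu=w(\nu+\rho)-\rho$, where $2\rho$ is the sum of the positive roots. Let $S\subset W_p$ be the set of reflections in the walls of the bottom dominant alcove.

We take $p$ larger than the Coxeter number, and so large that (3.1) holds for $G$ and for the simple factors of its Levi subgroups. Except in (4.3), $\chi$ is nilpotent. After a conjugation we may and will assume $\chi(\fb)=0$. Then $\chi$ is regular iff $\chi(x_{-\alpha})\neq0$ for all $\alpha\in R^s$. We abbreviate $U_\chi(\fg)$ to $U_\chi$.

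\para{1.1}
The Harish-Chandra isomorphism identifies $\cZ=U(\fg)^G$ with the algebra of $(W\bullet)$-invariant polynomial functions on $\ft^*$ \cite[\S9]{J98}. Each $\nu\in\Lambda$ defines a maximal ideal $\fm_\nu$ of $\cZ$, and $\fm_\nu=\fm_{\nu'}$ iff $\nu'\in W\bullet\nu+p\Lambda$. Let $\cC_\nu$ be the category of $U_\chi$-modules annihilated by a power of $\fm_\nu$. The category of all $U_\chi$-modules is the direct sum of the distinct $\cC_\nu$, and one may take $\nu$ in the closure of the bottom alcove. The regular blocks are those with $\nu$ in the alcove itself. Fix such a weight $\lambda$ and put $\cC=\cC_\lambda$.

The baby Verma module $Z(\nu)=U_\chi\otimes_{U_0(\fb)}\nu$ lies in $\cC_\nu$ and depends only on $\nu$ modulo $p\Lambda$. Every simple module in $\cC$ is a quotient of some $Z(w\bullet\lambda)$, $w\in W$.

The image of $\lambda$ in $\ft^*$ has trivial stabilizer in $W$. The completion $\hat\cZ$ of $\cZ$ at $\fm_\lambda$, which acts on all modules in $\cC$, is therefore the ring of formal functions on $\ft^*$ at $\lambda$. For $s\in S$ let $\alpha_s$ be the positive root orthogonal to the wall of $s$, and put
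\[
h_s=H_{\alpha_s}-\lambda(H_{\alpha_s})\in\hat\cZ .
\]
The $h_s$, $s\in S$, generate the maximal ideal $\hat\fm$ of $\hat\cZ$.

\para{1.2}
Let $\mu\in\Lambda$ lie in the closure of the bottom alcove, and let $V$ be the Weyl module with extremal weight $\mu-\lambda$. As $p$ does not divide $[\Lambda:\bbZ R]$, one has by \cite[II.7.7]{J}, for $w\in W_p$ and any weight $\eta$ of $V$,
\begin{equation}
\fm_{w\bullet\lambda+\eta}=\fm_\mu\quad\text{iff}\quad\eta=w\bullet\mu-w\bullet\lambda ,
\end{equation}
and this $\eta$ is extremal. The translation functor $\rT_\lambda^\mu:\cC\to\cC_\mu$ takes $M$ to the component of $V\otimes M$ in $\cC_\mu$, and $\rT_\mu^\lambda$ is defined likewise with $V^*$. For each $s\in S$ choose $\mu_s$ on the wall of $s$ and on no other wall, and put $\rT_s=\rT_\lambda^{\mu_s}$, $\Theta_s=\rT_{\mu_s}^\lambda\rT_s$. We recall the following from \cite[\S B]{J99}.

(i) The functors $\rT_\lambda^\mu$ and $\rT_\mu^\lambda$ are exact and adjoint to each other on both sides. In particular $\Theta_s$ is self-adjoint and preserves projectives.

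(ii) If $L\in\cC$ is simple, $\rT_\lambda^\mu L$ is simple or zero. Each simple module in $\cC_\mu$ arises in this way from exactly one $L$.

(iii) For $w\in W_p$ the module $\Theta_sZ(w\bullet\lambda)$ has a filtration with the two factors $Z(w\bullet\lambda)$ and $Z(ws\bullet\lambda)$.

For $L\in\cC$ simple put
\[
\tau(L)=\{s\in S\mid \rT_sL=0\},
\]
and for $M\in\cC$ with simple head put $\tau(M)=\tau(\hd M)$. Let $c_M:\Theta_sM\to M$ be the counit of the adjunction. As $\rT_s(c_M)$ is split surjective,
\begin{equation}
\rT_s(\mathrm{coker}\,c_M)=0 .
\end{equation}
Also, by adjunction,
\begin{equation}
\Hom(\Theta_sM,L)=0\quad\text{if $L$ is simple and $s\in\tau(L)$.}
\end{equation}

\sect{2}{Wall-crossing}

\para{2.1}
The following is the one place where we use that $\chi$ is not regular.

\begin{stm}{Lemma}
If $\chi$ is not regular, then $\tau(L)\neq\emptyset$ for every simple $L\in\cC$.
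\end{stm}

\pf
Choose $\alpha\in R^s$ with $\chi(x_{-\alpha})=0$. Let $P$ be the minimal parabolic subgroup with Lie algebra $\fp=\fb+\Bbbk x_{-\alpha}$, so that $\chi(\fp)=0$, and let $P_1$ be its Frobenius kernel. The functor $U_\chi\otimes_{U_0(\fp)}?$ on $P_1T$-modules is exact. It therefore attaches to each virtual character of $P_1T$ a class in the Grothendieck group of $U_\chi$. For $\nu\in\Lambda$ let $v(\nu)$ be the class attached to
\[
a(\nu)=(e^\nu-e^{s_\alpha\bullet\nu})/(1-e^{-\alpha}).
\]
Up to sign, $a(\nu)$ is zero or the character of a Weyl module of highest weight $\nu$ or $s_\alpha\bullet\nu$ for the Levi factor of $P$. Hence $v(\nu)$ belongs to the Grothendieck group of $\cC_\nu$. The character $e^\nu(1-e^{-p\alpha})/(1-e^{-\alpha})$ gives the class of $Z(\nu)$. As
\[
a(\nu+p\alpha)-a(\nu)=(e^{\nu+p\alpha}+e^{s_\alpha\bullet\nu})(1-e^{-p\alpha})/(1-e^{-\alpha}),
\]
we obtain
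\begin{equation}
v(\nu+p\alpha)-v(\nu)=[Z(\nu)]+[Z(s_\alpha\bullet\nu)].
\end{equation}

By the tensor identity and Brauer's formula, $V\otimes v(\nu)=\sum_\eta\dim V_\eta\,v(\nu+\eta)$ for any $G$-module $V$. Thus (1.2.1) gives $\rT_sv(w\bullet\lambda)=v(w\bullet\mu_s)$ for all $w\in W_p$. If $s\notin\tau(L)$, it follows from (1.2.ii) that
\[
[v(w\bullet\lambda):L]=[v(w\bullet\mu_s):\rT_sL]=[v(ws\bullet\lambda):L].
\]
If $\tau(L)$ were empty, $[v(\nu):L]$ would be constant on $W_p\bullet\lambda$. By (1), $L$ would then occur in no $Z(w\bullet\lambda)$, contrary to (1.1).

\para{2.2}
We next relate the walls to the centre, using Bernstein's partial trace \cite{Be}.

\begin{stm}{Lemma}
If $M\in\cC$ and $\rT_sM=0$, then $h_sM=0$.
\end{stm}

\pf
Let $V$ be the Weyl module with extremal weight $\eta_s=\mu_s-\lambda$. For $z\in\cZ$ let $\tr_V(z)\in\cZ$ be obtained from the coproduct of $z$ by taking the trace of the first factor on $V$. It acts on $M$ as the partial trace over $V$ of the action of $z$ on $V\otimes M$. With $\delta(x)=\prod_{\alpha\in R^+}(x+\rho)(H_\alpha)$ one has
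\begin{equation}
\delta(x)\,\tr_V(z)(x)=\sum_\eta\dim V_\eta\ \delta(x+\eta)\,z(x+\eta),\qquad x\in\ft^* .
\end{equation}
Indeed, in characteristic $0$ this is the trace of $z$ on the tensor product of $V$ with the simple module of a sufficiently dominant highest weight $x$, computed in two ways by Weyl's dimension formula. As $V$ is defined over $\bbZ$, and as for large $p$ the space $\cZ$ is spanned by reductions of integral invariants, (1) holds over $\Bbbk$.

Take $n$ large. Choose $z\in\cZ$ congruent to $1$ modulo $\fm_{\mu_s}^n$, and to $0$ modulo $\fm_\nu^n$ for each of the finitely many other ideals $\fm_\nu$. Then $z$ acts on $V\otimes M$ as the projection onto $\rT_sM=0$, and hence $\tr_V(z)M=0$. Expand (1) at $x=\lambda$, where $\delta$ does not vanish. By (1.2.1),
\[
\tr_V(z)\equiv\delta(x+\eta_s)/\delta(x)\mod\hat\fm^n .
\]
The factor of $\delta(x+\eta_s)$ indexed by $\alpha_s$ is $h_s$. The other factors are units in $\hat\cZ$, because $\mu_s$ lies on one wall only. As $\hat\fm^nM=0$, we get $h_sM=0$.

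\para{2.3}
For a proper subset $Y\subset S$ the group $W_Y=\langle Y\rangle$ is finite. We need a functor which crosses all the walls in $Y$ at once. The facet of type $Y$ may contain no weight, so translation functors do not always provide one, and we use the Hecke category instead.

Bezrukavnikov and Riche \cite[\S6]{BR} construct a monoidal functor from the Hecke category of $(W_p,S)$ over $\Bbbk$ to the Harish-Chandra bimodules completed at $(\lambda,\lambda)$. It sends the generator $B_s$ to the bimodule which realizes wall-crossing. The $p$-centre acts in the same way on the two sides of these bimodules, so tensoring with them preserves $\cC$. Thus the additive Karoubian envelope of the Hecke category acts on $\cC$, with $B_s$ acting by $\Theta_s$. All its objects act by exact functors which preserve projectives, being summands of sums of products of the $\Theta_s$.

The split Grothendieck ring of this category is the Hecke algebra \cite{EW}. If the grading is forgotten it becomes $\bbZ W_p$, with $[B_s]=1+s$. Let $B_Y$ be the indecomposable object attached to the longest element of $W_Y$. Its class is the Kazhdan--Lusztig basis element, which specializes to $\sum_{w\in W_Y}w$. Denote by $\Theta_Y$ the functor by which $B_Y$ acts, so that $\Theta_\emptyset$ is the identity and $\Theta_{\{s\}}=\Theta_s$.

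\begin{stm}{Lemma}
Let $Y$ be a proper subset of $S$.

(i) If $Y'\subseteq Y$, then $\Theta_Y\Theta_{Y'}\simeq\Theta_Y^{\oplus|W_{Y'}|}$.

(ii) If $s\in Y$ and $\rT_sM=0$, then $\Theta_YM=0$.

(iii) If $M\in\cC$ is a nonzero projective module or a baby Verma module, then $\Theta_YM\neq0$.
\end{stm}

\pf
(i) By the multiplication rule in the Hecke algebra and the Krull--Schmidt property, the product of $B_Y$ and $B_{Y'}$ in either order is a sum of $|W_{Y'}|$ shifts of $B_Y$. Assertion (ii) follows on taking $Y'=\{s\}$.

(iii) For projective $M$ put $\varphi(M)=\sum_{w\in W}\dim\Hom(M,Z(w\bullet\lambda))$, which is positive if $M\neq0$. By (1.2.i) and (1.2.iii), $\varphi(\Theta_sM)=2\varphi(M)$. The products of the $[B_s]$ span $\bbZ W_p$. Hence any object of the Hecke category multiplies $\varphi$ by the augmentation of its class, and $\varphi(\Theta_YM)=|W_Y|\varphi(M)>0$. For baby Verma modules argue in the same way with the dimension in place of $\varphi$.

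\para{2.4}
Let $M\in\cC$ have a simple head. By a {\it full chain} over $M$ we mean a sequence of homomorphisms
\[
Q_m\to\dots\to Q_1\to Q_0\twoheadrightarrow M
\]
with nonzero composite, in which the $Q_j$ are indecomposable projective modules and $\tau(Q_0)\cup\dots\cup\tau(Q_m)=S$.

\begin{stm}{Proposition}
If $\chi$ is not regular, there is a full chain over every indecomposable projective module $Q\in\cC$.
\end{stm}

\pf
Call a homomorphism $f$ between projective modules {\it large} if its image is not contained in the radical of its target. This holds iff the identity of some nonzero projective module factors through $f$. By (2.3.iii), each $\Theta_Y$ preserves large homomorphisms.

We construct a chain $Q_k\to\dots\to Q_0=Q$, with composite $g_k$, and a proper subset $Y_k$ of $S$, such that
\begin{equation}
Y_k\subseteq\bigcup_{j<k}\tau(Q_j),\qquad g_k(Q_k)\subseteq\rad^kQ,\qquad\Theta_{Y_k}(g_k)\text{ is large.}
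\end{equation}
Start with $g_0=\mathrm{id}$ and $Y_0=\emptyset$. Given the data for $k$, choose $s\in\tau(Q_k)$ by (2.1), and put $Y=Y_k\cup\{s\}$. If $Y=S$, the chain is full, since $g_k\neq0$ by (1).

Suppose $Y\neq S$. Then $\Theta_Y\Theta_{Y_k}(g_k)$ is large. By (2.3.i) it is a direct sum of copies of $\Theta_Y(g_k)$, so $\Theta_Y(g_k)$ is large. Let $c:\Theta_sQ_k\to Q_k$ be the counit. By (1.2.2) and (2.3.ii) the map $\Theta_Y(c)$ is surjective, and hence $\Theta_Y(g_kc)$ is large. Decompose $\Theta_sQ_k$ into indecomposable summands. There is a summand $Q_{k+1}$ for which the restriction $g_{k+1}$ of $g_kc$ has $\Theta_Y(g_{k+1})$ large. By (1.2.3) the image of $c$ lies in $\rad\,Q_k$. Thus (1) holds for $k+1$ with $Y_{k+1}=Y$.

As $0\neq g_k(Q_k)\subseteq\rad^kQ$, the construction cannot continue indefinitely.

\sect{3}{Grading the regular blocks}

\para{3.1}
We recall what we need from \cite{BM}. Identify $\fg^*$ with $\fg$ and suppress Frobenius twists. Let $\Sigma$ be the Slodowy slice through $\chi$, and $\pi:\tilde\Sigma\to\Sigma$ the base change of the Grothendieck--Springer map $\tilde\fg\to\fg$. The variety $\tilde\Sigma$ is smooth over the abstract Cartan algebra $\fh$. The multiplicative group acts on $\Sigma$ and $\tilde\Sigma$ by the square of the dilation combined with a cocharacter of $G$. This action contracts $\Sigma$ to $\chi$ and puts $\fh^*\subset\cO(\fh)$ in degree $2$.

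For $p$ above a bound depending only on $R$, there is an equivariant vector bundle $\cE$ on $\tilde\Sigma$ with $\Ext^{>0}(\cE,\cE)=0$, whose graded algebra $A=\End(\cE)^{\mathrm{op}}$ has the following properties.

(i) The algebra $A/\fh^*A$, which is the corresponding algebra for the fibre of $\tilde\Sigma$ over $0\in\fh$, is Koszul, and its part of degree $0$ is a product of copies of $\Bbbk$ \cite[5.3, 5.5 and \S6]{BM}. We use only that it is nonnegatively graded and generated in degrees $0$ and $1$.

(ii) The category $\cC$ is equivalent to that of modules over $E=A\otimes_{\cO(\Sigma)}\Bbbk_\chi$. Under this equivalence $\hat\cZ$ and $\cO(\fh)$ have the same image $C$ in the centre of $E$ \cite[1.5, 1.6]{BM}.

We identify $\cC$ with the category of $E$-modules. If $\chi$ is regular, then $\tilde\Sigma=\fh$ and $E=C$ is the coinvariant algebra of $W$, in agreement with \cite{MR}. Its Loewy length is $N+1$.

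\para{3.2}
Let $E'$ be the subalgebra of $E$ generated by $E_0$ and $E_1$. Let $C_+$ be the maximal ideal of $C$, which is the image of $\hat\fm$.

\begin{stm}{Proposition}
(i) The algebra $E$ is nonnegatively graded, with $E_0=\bigoplus_i\Bbbk e_i$ for orthogonal idempotents $e_i$. The subalgebra $C$ is graded and generated by $C_2$, and $E=E'C$.

(ii) Each $Ee_i$ has a simple socle, which lies in degree $2N$.
\end{stm}

\pf
As $A$ is finite over $\cO(\Sigma)$, its grading is bounded below. Thus (i) follows from (3.1.i) by the graded Nakayama lemma.

(ii) Both $\tilde\fg$ and $\fg$ carry $G$-invariant volume forms. Their weights under dilation are $\dim\fb$ and $\dim\fg$, which differ by $N$. By transversality of the slice, the relative canonical bundle of $\pi$ is therefore trivial, with a generator of degree $-2N$. The bundle $\cE^\vee\otimes\cE$ is self-dual and has no higher cohomology. Grothendieck duality for the proper map $\pi$ now identifies $\mathrm{RHom}_{\cO(\Sigma)}(A,\cO(\Sigma))$ with the bimodule $A$, the unit corresponding to a linear form of degree $-2N$. Hence $A$ is projective over $\cO(\Sigma)$, and $E$ is a symmetric algebra whose form pairs $E_n$ perfectly with $E_{2N-n}$. So $Ee_i$ has a simple socle, and its highest nonzero degree is $2N$. The component of that degree is killed by $\rad\,E=E_{>0}$, and is thus the socle.

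\para{3.3}
Let $M$ be a graded $E$-module with simple head. We normalize the grading so that $M$ is generated in degree $0$, and write $\tp(M)$ for its highest nonzero degree. As $\rad^nM\subseteq M_{\geq n}$,
\begin{equation}
\ell\ell(M)\leq\tp(M)+1 .
\end{equation}

Suppose that $M$ also has a simple socle, and that $E$ acts on it through a graded quotient generated in degrees $0$ and $1$. Then by \cite[2.4.1]{BGS} both the radical series and the socle series of $M$ coincide with the filtration $(M_{\geq n})$. So $M$ is rigid and equality holds in (1). By (3.2.i) this applies whenever $C_+M=0$.

\para{3.4}
If $C_+M\neq0$, a full chain can take the place of generation in degree one.

\begin{stm}{Proposition}
Let $M$ be a graded $E$-module with simple head and simple socle. If there is a full chain over $M$, then $\ell\ell(M)=\tp(M)+1$.
\end{stm}

\pf
Write $\tau(i)=\tau(Ee_i)$. For $s\in S$ let $c_s\in C_2$ be the component of degree $2$ of the image of $h_s$. As the $h_s$ generate $\hat\fm$, the $c_s$ span $C_2$ and generate $C$. We claim that
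\begin{equation}
c_se_i\in E_1E_1\quad\text{if $s\in\tau(i)$.}
\end{equation}
Let $\varepsilon$ be the sum of the $e_j$ with $s\notin\tau(j)$. All composition factors of $E/E\varepsilon E$ are killed by $\rT_s$, so by (2.2) the image of $h_s$ lies in $E\varepsilon E$. This ideal is homogeneous, and hence contains $c_s$. Thus $c_se_i$ is an element of degree $2$ in $e_iE\varepsilon Ee_i$. Since $e_iE_0\varepsilon=0=\varepsilon E_0e_i$, (1) follows.

Let the full chain have terms $Q_j=Ee_{i_j}$. The map $Q_j\to Q_{j-1}$ is right multiplication by an element $x_j\in e_{i_j}Ee_{i_{j-1}}$. Put $x=x_m\cdots x_1e_{i_0}$. As $E=E'C$, every element of $ExE$ is a sum of terms
\[
y_{m+1}e_{i_m}y_m\cdots e_{i_1}y_1e_{i_0}y_0\,c ,
\]
with all $y_j\in E'$ and with $c$ a monomial in the $c_s$. Each $s\in S$ belongs to some $\tau(i_j)$. Move each central factor $c_s$ of $c$ next to such an idempotent $e_{i_j}$ and apply (1). This shows that
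\begin{equation}
ExE\subseteq E' .
\end{equation}

Let $v\in M_0$ be a generator and $t=\tp(M)$. As the chain has nonzero composite, the submodule $ExEv$ is nonzero, and so contains $\soc\,M=M_t$. By (2), $M_t\subseteq E'v$. Comparing degrees gives $M_t\subseteq(E_1)^tv\subseteq\rad^tM$. Thus $\rad^tM\neq0$, and we conclude by (3.3.1).

\sect{4}{The projective modules}

\para{4.1}
By (3.2.ii) each $Ee_i$ has a simple socle and $\tp(Ee_i)=2N$. Combining (2.4) with (3.4), and recalling the regular case from (3.1), we obtain

\begin{stm}{Theorem}
Let $\chi$ be nilpotent, and let $Q$ be an indecomposable projective $U_\chi(\fg)$-module in a regular block. Then
\[
\ell\ell(Q)=\begin{cases}N+1&\text{if $\chi$ is regular,}\\ 2N+1&\text{otherwise.}\end{cases}
\]
\end{stm}

\para{4.2}
The singular blocks contribute nothing longer.

\begin{stm}{Lemma}
If $\mu$ lies in the closure of the bottom alcove and $M\in\cC_\mu$, then $\ell\ell(M)\leq\ell\ell(\rT_\mu^\lambda M)$.
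\end{stm}

\pf
By (1.2.ii) and adjunction, $\rT_\mu^\lambda$ kills no simple module, and hence no nonzero module. It does kill the cokernel of the counit $\rT_\lambda^\mu\rT_\mu^\lambda M\to M$, so the counit is surjective. By (1.2.ii) again, the exact functor $\rT_\lambda^\mu$ preserves semisimplicity, and so cannot increase the Loewy length.

\para{4.3}
In this paragraph let $\chi\in\fg^*$ be arbitrary. The centralizer of its semisimple part is a Levi subalgebra $\fl=\fz\oplus\fg_1\oplus\dots\oplus\fg_n$, with $\fz$ central and the $\fg_j$ simple. The restriction $\chi_j$ of $\chi$ to $\fg_j$ is nilpotent. Let $N_j$ be the number of positive roots of $\fg_j$. Put $d_j=N_j$ if $\chi_j$ is regular, and $d_j=2N_j$ otherwise.

\begin{stm}{Theorem}
For every $\chi\in\fg^*$ the algebra $U_\chi(\fg)$ has Loewy length
\[
1+d_1+\dots+d_n .
\]
\end{stm}

\pf
By the theorem of Kac--Weisfeiler and Friedlander--Parshall \cite{FP}, \cite[7.4]{J98}, the algebra $U_\chi(\fg)$ is Morita equivalent to
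\[
U_\chi(\fl)\simeq U_\chi(\fz)\otimes U_{\chi_1}(\fg_1)\otimes\dots\otimes U_{\chi_n}(\fg_n).
\]
The first factor is semisimple. By (4.1) and (4.2), $U_{\chi_j}(\fg_j)$ has Loewy length $d_j+1$. Over an algebraically closed field the radical of a tensor product of finite dimensional algebras is generated by the radicals of the factors. Hence $\ell\ell-1$ is additive under tensor products.

\para{4.4}
Return to nilpotent $\chi$. Theorem (4.1) also tells us when the rigidity known for $\chi=0$ persists.

\begin{stm}{Proposition}
If $\chi$ is not regular, the following are equivalent.

(i) All indecomposable projective modules in $\cC$ are rigid.

(ii) $E=E'$.

(iii) $\cZ$ acts by scalars on every module in $\cC$ of composition length two.
\end{stm}

\pf
By (3.3), (ii) implies (i). For $Q=Ee_i$ the filtration $(Q_{\geq n})$ has semisimple layers, and by (4.1) its length is $\ell\ell(Q)$. It therefore lies between the radical series and the socle series. Consequently
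\begin{equation}
\text{if $Ee_i$ is rigid, then }E_2e_i=E_1E_1e_i .
\end{equation}
So (i) implies $C_2\subseteq E_1E_1$, which is equivalent to (ii) by (3.2.i). This inclusion is also equivalent to $C_+\subseteq\rad^2E$. Finally, an element of $\rad\,E$ lies in $\rad^2E$ iff it kills all modules of length two, which gives the equivalence with (iii).

\sect{5}{The induced modules}

Let $I\subseteq R^s$, and let $\fg=\fu^-\oplus\fl\oplus\fu$ be the corresponding decomposition, with $\fp=\fl\oplus\fu\supseteq\fb$. Let $W_I$ be the Weyl group of $\fl$ and $N_I$ the number of its positive roots. Throughout this section we assume $\chi(\fu^-)=0$. For a $U_\chi(\fl)$-module $F$, regarded as a $\fp$-module, put
\[
\Ind\,F=U_\chi\otimes_{U_\chi(\fp)}F\simeq U_0(\fu^-)\otimes F .
\]
Gradings on such modules are studied geometrically in \cite{BL}. An elementary argument will suffice here.

\para{5.1}
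Choose a cocharacter of $T$ which is orthogonal to $I$ and positive on $R^s\setminus I$. It defines a $\bbZ$-grading on $U_\chi$, which we call the {\it level} to distinguish it from the degree of \S3. We write $M^n$ for the part of level $n$ of a levelled module $M$, and $\Hom^0$ for the homomorphisms preserving the level.

The simple modules and the indecomposable projective modules can be levelled, uniquely up to a shift, and the radical and the socle of a levelled module are levelled \cite{GG}. The standard symmetrizing form of $U_\chi$ has level $0$. So the projective cover of a levelled simple module is also its injective hull as a levelled module.

Normalize the simple modules $L_i\in\cC$ to have highest level $0$, and let $P_i$ be their levelled projective covers. Then $E\simeq\End(\bigoplus_iP_i)^{\mathrm{op}}$ acquires a level, in which $C$ has level $0$. Levelled modules in $\cC$ correspond to levelled $E$-modules, with $\Hom^0(P_i,M)$ corresponding to the part of level $0$ of $e_iM$.

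The degree and the level are two cocharacters of the algebraic group of those automorphisms of $E$ which preserve $C$. By the conjugacy of maximal tori, we may conjugate the degree within this group so that the two commute. This preserves (3.2), and hence (3.3) and (3.4). From now on $E$ is bigraded. The $e_i$ have level $0$, and $P_i=Ee_i$ is bigraded.

Let $M$ be a bigraded module. The torus defining the degree permutes the levelled submodules of $M$, and preserves the levelled composition factors of each. So a levelled submodule is bigraded if it is characterized as the largest or the smallest one subject to conditions on its levelled composition factors or on those of its quotient.

\para{5.2}
Let $F$ be a simple $U_\chi(\fl)$-module with $\Ind\,F\in\cC$, and let $\tilde F$ be its projective cover. Place both in level $0$, and put
\[
Z=\Ind\,F,\qquad\Delta=\Ind\,\tilde F .
\]
The algebras $U_0(\fu^-)$ and $U_0(\fu)$ are local Frobenius algebras. Their socles are lines, of levels $-d$ and $d$, say.

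\begin{stm}{Lemma}
The modules $Z$ and $\Delta$ have simple heads and simple socles. If $L_i$ is their common head, both are bigraded quotients of $P_i$.
\end{stm}

\pf
A proper levelled submodule of $\Delta$ meets $\Delta^0=\tilde F$ inside $\rad\,\tilde F$. The sum of all such submodules is therefore proper. So $\Delta$, and with it $Z$, has a simple head $L_i$, and $L_i^0=F$.

The $\fu^-$-invariants of $\Delta$ form $\Delta^{-d}$, which is the tensor product of $\tilde F$ with a one-dimensional $\fl$-module. As $U_\chi(\fl)$ is self-injective, $\Delta^{-d}$ has a simple $\fl$-socle. Every nonzero submodule of $\Delta$ has nonzero $\fu^-$-invariants, and so contains this socle. Hence $\soc\,\Delta$ is simple. The same argument applies to $Z$.

If $M$ has no positive levels, then $\Hom^0(\Delta,M)=\Hom_\fl(\tilde F,M^0)$, which is exact in $M$. Thus $\Delta$ is the largest levelled quotient of $P_i$ without positive levels. Likewise $Z$ is the largest levelled quotient of $P_i$ whose radical has negative levels only, since any such quotient is generated by its part $F$ of level $0$. Both are bigraded by (5.1).

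\para{5.3}
As $F$ is simple, $\cZ$ acts on $Z$ by scalars, and so $C_+Z=0$. From (5.2) and (3.3) we obtain the following, which for $\chi=0$ is the rigidity theorem of \cite{AbK}.

\begin{stm}{Theorem}
Let $\chi$ be nilpotent and vanish on $\fu\oplus\fu^-$. If $F$ is a simple $U_\chi(\fl)$-module such that $Z=\Ind\,F$ lies in a regular block, then $Z$ is rigid. Its Loewy layers are its homogeneous components, and $\ell\ell(Z)=\tp(Z)+1$.
\end{stm}

\para{5.4}
Assume from now on that $\chi$ has standard Levi form: for $\alpha\in R^+$ one has $\chi(x_{-\alpha})\neq0$ iff $\alpha\in I$. Then $\chi$ is regular on $\fl$, and the baby Verma modules of $\fl$ are simple. The modules $Z$ of (5.2) are thus exactly the baby Verma modules in $\cC$, and the $\Delta$ are the standard modules. There is a contravariant self-equivalence of the category of levelled modules in $\cC$ which fixes each levelled simple module. It is the linear dual twisted by an automorphism of $G$ \cite[11.4, 11.5]{J98}.

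\begin{stm}{Proposition}
$\tp(Z)=N-N_I$ and $\tp(\Delta)=N+N_I$.
\end{stm}

\pf
By the regular case of (3.1) for $\fl$, the block of $F$ is equivalent to the category of modules over the coinvariant algebra $C_I$ of $W_I$. Moreover $\End_\fl(\tilde F)=C_I$ is the image of the Harish-Chandra centre of $\fl$. As $\lambda$ is regular, the relevant completion of that centre is $\hat\cZ$. So $C$ maps onto $\End^0(\Delta)=C_I$, and $Z=\Delta/C_+\Delta$.

The kernel of $C\to C_I$ is the annihilator of $\Delta$, which is graded. Thus $C_I$ is graded and generated in degree $2$. Having Loewy length $N_I+1$, it has its socle $\Bbbk c$ in degree $2N_I$. Now $c\Delta=\Ind(\soc\,\tilde F)$ is a copy of $Z$ generated in degree $2N_I$, and it contains the socle of $\Delta$. Hence
\begin{equation}
\tp(\Delta)=\tp(Z)+2N_I .
\end{equation}

Let $L'$ be the levelled socle of $\Delta$, which is also that of $Z$. Let $Q$ be its projective cover, generated in degree $0$. As $Q$ is also the injective hull of $L'$, there is a bihomogeneous embedding $\Delta\hookrightarrow Q$. By (3.2.ii) it sends the generator of $\Delta$ to an element $v$ of degree $2N-\tp(\Delta)$.

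We claim that $Q/\Delta$ has negative levels only. The $\fl$-module $\Delta^{-d}$ is the projective cover of its socle, and this socle lies in $L'$. So $Q$ is a direct summand of the levelled projective module
\[
U_\chi\otimes_{U_\chi(\fl)}\Delta^{-d}\simeq U_0(\fu^-)\otimes U_0(\fu)\otimes\Delta^{-d}.
\]
The latter has highest level $0$, and its part of level $0$ has dimension $\dim\tilde F=\dim\Delta^0$. The claim follows. With $L_i=\hd\,Z$ it gives
\begin{equation}
\Hom^0(P_i,Q)=\Hom^0(P_i,\Delta)=\End^0(\Delta)\,v=Cv .
\end{equation}

Let $\nabla$ be the dual of $Z$. It has head $L'$ and socle $L_i$, and $\cZ$ acts on it by scalars. Dually to (5.2), it is the largest levelled submodule of $P_i$ whose quotient by the socle has negative levels only. It is therefore bigraded. By (3.3),
\[
\tp(\nabla)=\ell\ell(\nabla)-1=\ell\ell(Z)-1=\tp(Z).
\]
Take a surjection $Q\to\nabla$ preserving level and degree. It maps $\Hom^0(P_i,Q)$ onto the line $\Hom^0(P_i,\nabla)$, which corresponds to the socle of $\nabla$. It also kills $C_+v$. By (2) it cannot kill $v$, so $v$ has degree $\tp(\nabla)$. Thus
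\[
2N-\tp(\Delta)=\tp(Z).
\]
Together with (1) this proves the assertion.

\para{5.5}
To pass from $\tp(\Delta)$ to $\ell\ell(\Delta)$ we need a full chain.

\begin{stm}{Lemma}
If $I\neq R^s$, there is a full chain over $Z$, and hence over $\Delta$.
\end{stm}

\pf
We first show that for any baby Verma module $Z\in\cC$ and any $s\in\tau(Z)$ there are a baby Verma module $Z'$ and a homomorphism $f:Z'\to Z$ with
\begin{equation}
f(Z')\subseteq\rad\,Z,\qquad\rT_s(\mathrm{coker}\,f)=0 .
\end{equation}
The translation functors and their adjunctions are defined on levelled modules. The filtration (1.2.iii) of $\Theta_sZ$ comes from the tensor identity and is levelled, one factor being $Z$ with its given level. Call the other factor $Z'$. By (1.2.3), $\hd\,Z$ is not a quotient of $\Theta_sZ$. So the filtration reads
\[
0\to Z\to\Theta_sZ\to Z'\to0 ,
\]
and the counit $c_Z:\Theta_sZ\to Z$ has its image in $\rad\,Z$. The restriction of $c_Z$ to the submodule $Z$ lies in $\End^0(Z)=\End_\fl(F)=\Bbbk$. It is not surjective, so it is zero. Thus $c_Z$ factors through $Z'$, and (1) follows from (1.2.2).

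Now put $Z_0=Z$. Given $Z_k$, choose $s_k\in\tau(Z_k)$ by (2.1), and then $Z_{k+1}\to Z_k$ as in (1) for $s_k$. Let $g_k:Z_k\to Z$ be the composite, and $Y_k=\{s_0,\dots,s_{k-1}\}$. If $Y_k\neq S$, then $\Theta_{Y_k}(g_k)$ is surjective by (2.3.ii), and hence $g_k\neq0$ by (2.3.iii). But the image of $g_k$ lies in $\rad^kZ$. So there is an $m$ with $Y_m\neq S=Y_{m+1}$.

Lifting $Z_m\to\dots\to Z_0$ to the projective covers gives a full chain over $Z$. The projective cover of $Z$ factors through $\Delta$, so this is also a full chain over $\Delta$.

\para{5.6}
From (5.3), (5.4), (5.5), (3.4) and (4.1) we now have

\begin{stm}{Theorem}
Let $\chi$ have standard Levi form with respect to $I\neq R^s$. Let $L$ be a simple $U_\chi(\fg)$-module in a regular block. Let $Z$, $\Delta$ and $Q$ be the baby Verma module, the standard module and the indecomposable projective module with head $L$. Then $Z$ is rigid, and
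\[
\ell\ell(Z)=N-N_I+1,\qquad\ell\ell(\Delta)=N+N_I+1,\qquad\ell\ell(Q)=2N+1 .
\]
\end{stm}

In the excluded case $I=R^s$ the module $Z$ is simple, and $\Delta=Q$ has Loewy length $N+1$.

\para{5.7}
{\bf Remark:}
For $I=\emptyset$ one recovers the Loewy lengths of \cite{AK}. Unlike those lengths, the rigidity of the projective modules does not extend to all $\chi$. Let $\fg=\mathfrak{sl}_n$ and let $\chi$ be subregular, so that $|I|=n-2$. By \cite{GR} the quiver of $E/C_+E$ is the double of a cycle with $n$ vertices. Hence $e_iE_1E_1e_i$ has dimension at most $2$. On the other hand $C_2e_i$ has dimension at least $n-2$, because $C$ acts on the quotient $\Delta$ of $Ee_i$ through $C_I$. By (4.4.1), for $n\geq5$ no indecomposable projective module in a regular block is rigid, although all of them have Loewy length $n(n-1)+1$.

For the individual singular blocks we have obtained only the upper bound (4.2). Nor have we computed the number $\tp(Z)$ of (5.3) when $\chi$ is not regular on $\fl$; for $\chi=0$ it is $N-N_I$ by \cite{AbK}.

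\end{document}
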